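\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\mmm}{{\bf m}}
\newcommand{\nnn}{{\bf n}}
\renewcommand{\Re}{{\rm Re}\,}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{examples}[lemma]{Examples}

\begin{document}

\title[Frobenius manifolds with a simple eigenvalue]
{Frobenius manifolds with a simple eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hertling proved Dubrovin's conjecture that generically semisimple
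Frobenius manifolds with positive spectrum come from Coxeter groups.
Both hypotheses are weakened here. An irreducible germ of charge $d<1$
at a zero of the Euler field comes from a Coxeter group as soon as one
tangent algebra on the subspace of positive weights has a direct factor
$\C$. Every germ with positive spectrum is a product of Coxeter germs
and a germ whose tangent algebras have no such factor. Examples show
that neither the bound on $d$ nor the restriction to that subspace can
be omitted.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $(M,\circ,e,E,g)$ be a Frobenius manifold with $\lie_E(\circ)=\circ$
and $\lie_E(g)=D\cdot g$. Its {\it charge} is $d=2-D$. It is
{\it massive} if the generic tangent algebra is semisimple. A germ
$(M,p)$ is {\it irreducible} if $T_pM$ is a local algebra.
If $E(p)=0$ then $E$ is linear in flat coordinates centered at $p$, and
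its eigenvalues $w_1,...,w_n$ form the {\it spectrum}.

The orbit space of an irreducible finite Coxeter group with Coxeter
number $h$ is a massive Frobenius manifold with positive spectrum and
$d=1-2/h$ \cite{Du1}\cite{Du2}. Its germ at 0, with any nonzero
multiple of the metric, will be called a {\it Coxeter germ}.
Dubrovin conjectured that every massive germ with $E(p)=0$ and positive
spectrum is a product of Coxeter germs. This is a theorem of Hertling
(\cite{He1}(Theorem 19.3), \cite{He2}(Theorem 5.25)), and it rests on
work of Givental \cite{Gi}.

The later work on algebraic potentials (e.g.\ \cite{Di}\cite{FVW})
keeps the semisimplicity. Without it there are constructions
\cite{SZ} and local descriptions in small dimension \cite{LP}, but we
know of no version of Hertling's theorem which allows nilpotent elements
in the generic tangent algebra. The proof in \cite{He1} needs a reduced
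analytic spectrum from the beginning.

\medskip
We show that semisimplicity and positivity are both consequences of a
much weaker hypothesis. Let $M_+\subset M$ be the flat subspace which
belongs to the eigenvalues with $\Re w_\alpha>0$. It consists of the
points which the flow of $-E$ moves to $p$. The main result is the
following (Theorem \ref{main}).

\begin{list}{}{}
\item[] {\it An irreducible germ $(M,p)$ of a Frobenius manifold with
$E(p)=0$ is a Coxeter germ iff $\Re d<1$ and $T_qM$ has a direct factor
$\C$ for at least one $q\in M_+$.}
\end{list}

So a single simple eigenvalue of $E\circ$ at a single point of $M_+$
forces the generic algebra to be semisimple and all weights to be
positive. For positive spectrum we obtain a decomposition which needs no
hypothesis on the multiplication (Theorem \ref{product}).

\begin{list}{}{}
\item[] {\it Any germ of a Frobenius manifold with $E(p)=0$ and positive
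spectrum is in a unique way a product of Coxeter germs and of a germ $N$
none of whose tangent algebras has a direct factor $\C$.}
\end{list}

Hertling's theorem is the case where $N$ is absent. No discrete list of
the germs $N$ exists, because arbitrary homogeneous polynomials occur in
their potentials. The first statement fails for $d=1$, where such a germ
need not even be massive (Examples \ref{easy}). One might hope to allow
any $q\in M$. This is false for every charge (Proposition \ref{counter}).
We do not decide whether a {\it massive} germ with $E(p)=0$ and $\Re d<1$
always has a point $q\in M_+$ as above.

\medskip
The proof starts from the fact that the gradients of the eigenvalues of
$E\circ$ have the negative degree $d-1$. Therefore the idempotents of
the simple eigenvalues span foliations with algebraic leaves. On a leaf
the simple eigenvalues are coordinates. The main step (Theorem
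\ref{poles}) shows that one can move a simple eigenvalue into a multiple
one without leaving $M_+$. The gradient of a multiple eigenvalue is
isotropic, and this prevents the two blocks of the algebra from merging
at the collision. Hence the periods of the simple eigenvalues are
holomorphic at the multiple ones. A Laplace transformation then extends
the sum of their idempotents to the point $p$.

Chapters 1 and 2 provide facts on eigenvalues and periods. The leaves are
studied in chapters 3 and 4. The two theorems are proved in chapter 5,
and chapter 6 contains the examples.

\section{Eigenvalues and their gradients}

In chapters 1 -- 4, $(M,p)$ is a germ of an $n$-dimensional Frobenius
manifold with $E(p)=0$ and $\Re D>1$. The Levi-Civita connection $\nabla$
is flat, $\nabla e=0$, and $g(X\circ Y,Z)$ and $(\nabla_X\circ)(Y,Z)$
are symmetric in $X,Y,Z$. We choose flat coordinates $t_1,...,t_n$
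which are centered at $p$ and adapted to the generalized eigenspaces of
$\nabla E$. A tensor $T$ has {\it degree} $c$ if $\lie_ET=c\cdot T$.

We will use that a decomposition of a tangent algebra into a product
extends to a decomposition of the germ as an F-manifold with Euler field
\cite{He1}(Theorem 4.2). Especially, idempotent vector fields commute and
their flows respect the multiplication. They have degree $-1$.

\begin{remark}\label{real}
A holomorphic tensor of degree $c$ is an eigenvector also for the
semisimple part of $E$. So all monomials in its Taylor series have weight
$c$. Therefore $\sum(\Re w_\alpha)t_\alpha\partial_{t_\alpha}$ is again an
Euler field, with $\Re D$ in place of $D$ and with the same $M_+$.
A Coxeter germ has only one Euler field of weight 1 which vanishes at 0
\cite{He1}(Theorem 6.3). Thus for our purposes we may and will suppose
$$E=\sum w_\alpha t_\alpha\partial_{t_\alpha}
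\quad\mbox{with real } w_\alpha,\qquad w:=D-1>0 .$$
The structure constants are homogeneous. So they converge on all images
of a polydisc under the flow of $E$. We take the union of these images as
$M$. It contains the whole vector space
$M_+=\{t\ |\ t_\alpha=0\mbox{ if }w_\alpha\leq 0\}$. A homogeneous
holomorphic function on $M_+$ is a polynomial, and it vanishes if its
degree is negative.
\end{remark}

Put $C_X:=X\circ$, $U:=C_E$ and $\VV:=\nabla E-D/2$. The operator $\VV$ is
constant and skewsymmetric. The axioms give for flat $X,Y$
\begin{equation}\label{basic}
\nabla_XC_Y=\nabla_YC_X,\qquad \nabla_XU=C_X+[\VV,C_X].
\end{equation}
Let $\tau$ be the linear function with $d\tau=g(e,\cdot)$. It has degree
$w$.

From now on everything is restricted to $M_+$. For $t\in M_+$ let $\|t\|$
be the maximum of 1 and the numbers $|t_\alpha|^{1/w_\alpha}$, $w_\alpha>0$.
Let $M^0\subset M_+$ be the Zariski open set where $U$ has the maximal
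number $l$ of different eigenvalues. Locally on $M^0$ these are
holomorphic functions $u_1,...,u_l$ with multiplicities $n_j$ and spectral
projectors $P_j=e_j\circ$. We call $u_j$ {\it simple} if $n_j=1$ and
{\it multiple} otherwise. Define $\xi_j$ by
$g(\xi_j,X)=\tr(P_jC_X)/n_j$.

\begin{lemma}\label{grad}
a) The field $\xi_j$ is tangent to $M_+$, and $\xi_j(\tau)=1$. One has
$\xi_j(t_\alpha)=0$ for $w_\alpha<w$. There is a constant $K$ with
$$|\xi_j(t_\alpha)|\leq K\|t\|^{w_\alpha-w},\qquad |u_j|\leq K\|t\| .$$

b) If $X$ is tangent to $M_+$ then $X(u_j)=g(\xi_j,X)$, and this is the
only eigenvalue of $C_X$ on the image of $P_j$.

c) $\xi_j(u_i)=0$ for $i\neq j$. If $u_j$ is multiple then
$\xi_j(u_j)=0$. If $u_j$ is simple then $e_j=\eta_j\xi_j$ with
$\eta_j:=g(e_j,e_j)=e_j(\tau)\neq 0$.

d) A simple eigenvalue exists iff $T_qM$ has a direct factor $\C$ for
some $q\in M_+$.
\end{lemma}

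{\bf Proof:}
For a character $\chi$ of $T_tM$ let $\xi_\chi$ be the dual vector. It
satisfies $X\circ\xi_\chi=\chi(X)\xi_\chi$, so it spans the socle of the
local factor of $\chi$. The vector $\xi_j$ is a weighted mean of the
$\xi_\chi$ with $\chi(E)=u_j$.

a) The number $\xi_\chi(t_\alpha)$ is an eigenvalue of the operator
$(\grad t_\alpha)\circ$ of degree $w_\alpha-w$. The $m$-th coefficient of
its characteristic polynomial is a polynomial on $M_+$ of degree
$m(w_\alpha-w)$. This gives the vanishing and the estimate. Especially,
$\xi_\chi$ is tangent to $M_+$. The estimate for $u_j$ follows in the same
way, and $\xi_\chi(\tau)=\chi(e)=1$.

b) By continuity it suffices to consider the dense open set where the
number of characters is maximal. There the projector $P$ to the local
factor of $\chi$ is holomorphic, and (\ref{basic}) gives
$X\tr(PU)=\tr(PC_X)$. This means $X(\chi(E))=\chi(X)$.

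c) Suppose that the local factor of $\chi$ is $\C$. Its unit is a multiple
of $\xi_\chi$, hence tangent to $M_+$, and it separates $\chi$ from all
other characters. By b) no other character has the same value on $E$. So
$\chi(E)$ is simple. Therefore, if $u_j$ is multiple, all $\xi_\chi$ with
$\chi(E)=u_j$ are nilpotent, and so is $\xi_j$. Now c) follows from a)
and b).

d) A factor $\C$ persists at nearby points, so at points of $M^0$.
There the proof of c) applies. The converse is clear.
\hfill $\qed$

\begin{lemma}\label{growth}
Let $u_i$ be simple. Along a path in $M^0$ which is tangent to $e_i$, the
function $\|t\|^w$ changes at most by a fixed multiple of $\int|d\tau|$.
\end{lemma}

{\bf Proof:}
Along the path $dt_\alpha=\xi_i(t_\alpha)d\tau$. Where
$\|t\|=|t_\alpha|^{1/w_\alpha}$, the differential of
$|t_\alpha|^{w/w_\alpha}$ is bounded by $(w/w_\alpha)K|d\tau|$ because of
Lemma \ref{grad} a).
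\hfill $\qed$

\bigskip
For simple $u_i$ put $\psi_i:=\sqrt{\eta_i}$ and $f_i:=e_i/\psi_i$, and
write $\partial_i$ for $\nabla_{e_i}$. Then $g(f_i,f_i)=1$ and
$g(f_i,e)=\psi_i$. In the massive case the next lemma consists of
familiar properties of the rotation coefficients and of the isomonodromic
Hamiltonians \cite{Du2}(Lecture 3). We need that multiple eigenvalues do
not disturb them.

\begin{lemma}\label{rot}
Let $u_i,u_j,u_m$ denote different simple eigenvalues, and put
$\gamma_{ij}:=\partial_i\partial_j\tau/(2\psi_i\psi_j)$.

a) $\partial_jf_i=\gamma_{ij}f_j$, \ $\partial_j\psi_i=\gamma_{ij}\psi_j$,
\ $\partial_m\gamma_{ij}=\gamma_{im}\gamma_{mj}$.

b) There is a holomorphic function $H_i$, whose value depends only on the
point of $M^0$ and the chosen eigenvalue $u_i$, with
$\partial_jH_i=\gamma_{ij}^2$.
\end{lemma}

{\bf Proof:}
Let $X,Y$ be flat and tangent to $M_+$, and put $C'_X:=C_X-X(u_i)$. Then
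$C'_Yf_i=0$ and $\nabla_XC'_Y=\nabla_YC'_X$. Hence
$C'_Y\nabla_Xf_i=C'_X\nabla_Yf_i$. This identity is tensorial. We insert
$Y=e-e_i$ and use $g(\nabla_Xf_i,f_i)=0$. The result is
$$\nabla_Xf_i=C'_X\Gamma\qquad\mbox{with }\Gamma:=\nabla_{e-e_i}f_i .$$

a) It follows that $\partial_jf_i=g(\Gamma,f_j)f_j$. Pairing with $e$ gives
$g(\Gamma,f_j)=\partial_j\psi_i/\psi_j=\gamma_{ij}$. The third equation is
the $f_j$-component of $\partial_m\partial_jf_i=\partial_j\partial_mf_i$.

b) The flatness of $\nabla$ gives
$C'_Y\nabla_X\Gamma=C'_X\nabla_Y\Gamma$ for flat $X,Y$. So the 1--form
$\vartheta:=g(\Gamma,\nabla f_i)$ satisfies
$$d\vartheta(X,Y)=g(\Gamma,C'_Y\nabla_X\Gamma-C'_X\nabla_Y\Gamma)=0 .$$
It has degree $-1$, hence $\vartheta=dH_i$ with $H_i:=-\vartheta(E)$. It
does not depend on the sign of $f_i$, and $\vartheta(e_j)=\gamma_{ij}^2$.
\hfill $\qed$

\section{Periods and classes of eigenvalues}

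A {\it period} is a local solution $I(t,\lambda)\in\C^n$ of
\begin{equation}\label{per}
(\lambda-U)\partial_\lambda I=(\VV-\tfrac12)I,\qquad
\nabla_XI=-C_X\partial_\lambda I
\end{equation}
on $\{(t,\lambda)\in M_+\times\C\ |\ \det(\lambda-U)\neq0\}$. This is
Dubrovin's system for the flat coordinates of the intersection form
\cite{Du2}\cite{Du3}. The equations (\ref{basic}) imply, without
semisimplicity, that it is integrable and that the pairing
$(I,I'):=g((\lambda-U)I,I')$ of two periods is constant. Periods have
polynomial growth for $\lambda\to\infty$.

Let $u_i$ be simple. Along $\lambda=u_i$ the system has a logarithmic
pole. The residue $P_i(\VV-\frac12)$ has rank 1, and its eigenvalue on
$f_i$ is $-\frac12$. So there are $n-1$ independent holomorphic periods
and one period
$$I_i=(\lambda-u_i)^{-1/2}\bigl(f_i+O(\lambda-u_i)\bigr),$$
normalized up to sign by $(I_i,I_i)=1$. The holomorphic periods are those
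orthogonal to $I_i$, and the local monodromy is
$I\mapsto I-2(I,I_i)I_i$.

\begin{definition}
For $t\in M^0$ let $\NN_i$ be the local system on $\C-\{u_1,...,u_l\}$
which is spanned by all analytic continuations of $I_i(t,\cdot)$. Two
simple eigenvalues $u_i,u_j$ are in the same {\it class} if $\NN_i=\NN_j$.
\end{definition}

\begin{lemma}\label{class}
a) If the simple eigenvalues $u_i$ and $u_j$ are in different classes then
all sections of $\NN_i$ are holomorphic at $u_j$.

b) The monodromy on $M^0$ maps each class to itself.
\end{lemma}

{\bf Proof:}
a) If $\NN_i$ and $\NN_j$ are not orthogonal then the formula for the local
monodromy gives $\NN_j\subset\NN_i$ and $\NN_i\subset\NN_j$.

b) A loop in $M^0$ bounds a disc in $M_+$. The eigenvalues are bounded on
this disc. So for large fixed $\lambda$ the loop acts trivially on the
periods. If it moves $u_i$ to $u_j$ then it moves $\NN_i$ to $\NN_j$.
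\hfill $\qed$

\bigskip
Consider paths $\gamma$ in $\C$ which start at the simple eigenvalue $u_i$
and whose interior avoids the eigenvalues. Let $I_i^\gamma$ be the
continuation of $I_i$ to the end piece of $\gamma$. An {\it arc} is such a
path without self-intersections.

\begin{lemma}\label{arcs}
Each $I_i^\gamma$ is a linear combination of continuations of $I_i$ along
arcs with the same end piece.
\end{lemma}

{\bf Proof:}
We may suppose that $\gamma$ has only finitely many transversal double
points, and we use induction on their number. Write
$\gamma=\gamma_0\gamma_1\gamma_2$, where $\gamma_0$ ends at the first double
point and $\gamma_1$ is the loop which returns to it. Push the second
strand through this point backwards along $\gamma_0$ and across $u_i$. The
new path $\gamma'$ has one double point less. By the formula for the local
monodromy, $I_i^\gamma-I_i^{\gamma'}$ is a multiple of
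$I_i^{\gamma_0\gamma_2}$. Also $\gamma_0\gamma_2$ has fewer double points
than $\gamma$.
\hfill $\qed$

\bigskip
The continuation along an arc can be calculated by moving $u_i$ instead
of $\lambda$.

\begin{lemma}\label{transport}
Let $G\subset\C$ be a simply connected domain and $P(x)$, $x\in G$, a
holomorphic family of $g$-symmetric projectors of rank 1. Let $f(x)$ be a
holomorphic unit vector in the image of $P(x)$.

a) There is a unique holomorphic map $J:G\times G\to\C^n$ with
$$(x-\lambda)\partial_xJ=\bigl(P(x)(\VV-\tfrac12)+\tfrac12\bigr)J,\qquad
J(\lambda,\lambda)=f(\lambda).$$
If $P$ depends holomorphically on parameters then so does $J$.

b) Let $c$ be a trajectory of $e_i$ in $M^0$ with $u_i(c(x))=x$, defined
near $x_0\in G$, and suppose that there $P(x)=P_i(c(x))$. Then
$J(x_0,\lambda)$ extends $\pm(\lambda-x_0)^{1/2}I_i(c(x_0),\lambda)$ to $G$.
\end{lemma}

{\bf Proof:}
a) For fixed $\lambda$ the only singular point is $x=\lambda$. The residue
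has the eigenvalues $0$ and $\frac12$, and it kills $f(\lambda)$. So there
is a unique power series solution. It converges, is holomorphic in all
parameters, and extends to $G$.

b) By (\ref{per}), $\partial_iI=(u_i-\lambda)^{-1}P_i(\VV-\frac12)I$. So
$\pm(\lambda-x)^{1/2}I_i(c(x),\lambda)$ solves the problem in a) near
$(x_0,x_0)$.
\hfill $\qed$

\section{Leaves of a class}

In this and the next chapter a class $\{u_1,...,u_k\}$ is fixed. By Lemma
\ref{class} b), the commuting fields $e_1,...,e_k$ span a foliation on
$M^0$. On a leaf $u=(u_1,...,u_k)$ are local coordinates with coordinate
fields $\partial_i$, and $u_{k+1},...,u_l$ are constant. The field
$$\Xi:=\xi_1+...+\xi_k$$
is univalued and locally bounded on $M_+$. So it is a polynomial vector
field. It has degree $-w<0$, hence it acts locally nilpotently on
polynomials, and its trajectories are polynomial curves. They can be
parametrized by $\tau$, because $\Xi(\tau)=k$.

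The next result is an instance of the principle of Bogomolov--McQuillan
\cite{BM} and Bost \cite{Bo} that positive foliations have algebraic
leaves. The grading allows a short direct proof.

\begin{proposition}\label{alg}
On each leaf the coordinates $t_\alpha$ are algebraic functions of $u$.
\end{proposition}

{\bf Proof:}
Fix a point of $M^0$ and a number $\delta$. Consider the matrix of function
germs $(\partial^\beta\varphi)$, where $\beta\in\N_0^k$ and $\varphi$ runs
through the monomials on $M_+$ of degree $\leq\delta$. Let $r$ be its rank
over the field of meromorphic germs. The restrictions of these monomials
to the leaf through the point span a space of dimension $\leq r$. It
suffices to show $r=O(\delta^k)$. For then the Zariski closure of the leaf
has dimension $k$, and the $u_i$ are independent algebraic functions on it.

Choose a nonzero $r\times r$ minor
$$W=\det\bigl(\eta^{-\beta_a}\partial^{\beta_a}\varphi_b\bigr)_{a,b},\qquad
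\eta^{-\beta}:=\textstyle\prod_i\eta_i^{-\beta(i)},$$
with minimal $\sum|\beta_a|$. It is a homogeneous algebraic function of
degree at most $r\delta-w\sum|\beta_a|$. By minimality, $W$ does not change
if one adds to each operator $\eta^{-\beta_a}\partial^{\beta_a}$ an operator
along the leaves of order $<|\beta_a|$.

The projector $P_1+...+P_k$ is rational. So the foliation extends regularly
to the complement of a subset of codimension $\geq2$ in $M_+$. Near a point
of this complement choose holomorphic coordinates along the leaves. The
symbol of $\eta^{-\beta}\partial^\beta$ is $\prod\xi_i^{\beta(i)}$, and its
coefficients in these coordinates are bounded by Lemma \ref{grad} a).
Hence all branches of $W$ are bounded there. So the coefficients of the
minimal polynomial of $W$ are polynomials, and $W$ has degree $\geq0$.
Therefore at least half of the $r$ different multi-indices satisfy
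$|\beta_a|\leq2\delta/w$. This gives $r=O(\delta^k)$.
\hfill $\qed$

\begin{lemma}\label{cross}
Let $R$ be the Riemann surface of the algebraic function $u_1\mapsto t$ on a
trajectory of $e_1$. Let $x\in R$ be a point where $\tau$ has no pole and
$u_1(x)\notin\{u_2,...,u_k\}$.

a) The map $t$ is holomorphic at $x$, and $d\tau(x)\neq0$.

b) If $u_1(x)=u_j$ for a multiple eigenvalue $u_j$ then $e_1$ extends
holomorphically to a neighborhood of $q:=t(x)$ in $M_+$.
\end{lemma}

{\bf Proof:}
a) By Lemma \ref{growth}, $t$ is bounded near $x$, hence holomorphic. If
$q\notin M^0$ then $u_1(x)=u_j$ for exactly one $j>k$. Of the $l$ eigenvalues
at points of $M^0$ near $q$, only these two come together at $q$. One is in
the class and the other is not, so the local monodromy does not exchange
them. Thus $u_1,u_j,\xi_1,\xi_j$ are univalued and bounded near $q$, hence
holomorphic.

So in any case $\xi_1$ is holomorphic at $q$, and $t$ maps $(R,x)$ into its
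trajectory through $q$. Because of $\xi_1(\tau)=1$, both $t$ and $u_1$ are
holomorphic functions of $\tau$ there. Hence $\tau$ is a coordinate on
$(R,x)$.

b) We claim $du_1\neq du_j$ at $q$. The space $M_+^\perp$ belongs to the
weights $\geq D$, so it is contained in $M_+$. By Lemma \ref{grad} a)+b) the
functions $u_1$ and $u_j$ are constant along $M_+^\perp$. They descend to
$M_+/M_+^\perp$, where the metric is nondegenerate and their gradients are
the images of $\xi_1$ and $\xi_j$.

By Lemma \ref{grad} c) the flow of $\grad u_j$ preserves $u_1$ and $u_j$. So
it preserves the critical set of $u_1-u_j$. If the image of $q$ were in
this set, then $\grad u_1=\grad u_j$ would hold along its whole orbit. This
orbit would also be the orbit of $\grad u_1$. Then $u_1$ would be constant on
the trajectory of $\xi_1$ through $q$, hence on $R$. This proves the claim.

Choose a flat $X$ tangent to $M_+$ with $X(u_1)\neq X(u_j)$ at $q$. The
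projector $P_1+P_j$ is holomorphic at $q$. On its image $C_X$ has the
eigenvalues $X(u_1)$ and $X(u_j)$, with spectral projectors $P_1$ and $P_j$.
So $P_1$ is holomorphic at $q$.
\hfill $\qed$

\section{Poles of a leaf}

Fix a leaf. Let $S\to\C^k$ be the normalization of $\C^k$ in the finite
extension of $\C(u)$ which is generated by the $t_\alpha(u)$. A {\it polar
divisor} is a prime divisor in $S$ along which some $t_\alpha$ has a pole.
A {\it diagonal} is a hyperplane $u_i=u_j$ with $i<j\leq k$.

At a point $x\in S$ outside of the polar divisors $t$ is holomorphic, by
normality. If moreover $u_1,...,u_l$ are different at $x$ then $t(x)\in M^0$,
and a neighborhood of $x$ is mapped into the local leaf through $t(x)$. So
there $t$ is a holomorphic function of $u$.

\begin{theorem}\label{poles}
Every polar divisor lies above a diagonal.
\end{theorem}

The proof will be given after two lemmas.

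\begin{lemma}\label{const}
Let $y$ be one of the functions $u_1-a$ ($a\in\C$), $1/u_1$, $u_1-u_2$.
Suppose that a branch of $t$ is unbounded for $y\to0$ and generic
$u_2,...,u_k$. Then the Puiseux series of $\tau$ starts with a term
$$c(u_2,...,u_k)\cdot y^{-\rho},\qquad \rho>0,\ c\not\equiv0 .$$
In the first two cases $c$ is constant. In the third case it depends only
on $u_2$.
\end{lemma}

{\bf Proof:}
Lemma \ref{growth} gives $\rho>0$. Let $j\geq2$, and $j\geq3$ in the third
case. By Lemma \ref{rot} b) the form
$$\gamma_{1j}^2\,du_1=
\frac{(\partial_y\partial_j\tau)^2}{4\,\partial_y\tau\,\partial_j\tau}\,dy$$
on a trajectory of $e_1$ is $dH_j$. So it has no residue at $y=0$. But if
$\partial_jc\neq0$, its leading term is $-\rho\,(\partial_jc/4c)\,dy/y$.
\hfill $\qed$

\begin{lemma}\label{hyper}
Every polar divisor lies above a diagonal or above a hyperplane
$u_i=constant$.
\end{lemma}

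{\bf Proof:}
Let $B$ be a polar divisor and $b(u)=0$ an irreducible equation of its
image. Put $b_i:=\partial_ib$ and $T:=\{i\ |\ b_i\not\equiv0\}$. Assume that
$|T|\geq2$ and that the image is no diagonal. We may suppose $1\in T$.
At a generic point of $B$, a root $\sigma$ of $b$ and $u_2,...,u_k$ are
coordinates on $S$. Orders will refer to Puiseux series in $b$.

By Lemma \ref{growth}, $\tau=cb^{-\rho}+...$ with $\rho>0$. Hence
\begin{equation}\label{eta}
\eta_i=-\rho\,c\,b_i\,b^{-\rho-1}(1+O(\sigma))\qquad\mbox{for }i\in T,
\end{equation}
and $\psi_i$ has order $-r$ with $r:=(\rho+1)/2>1/2$.

\smallskip
{\bf 1st step:} {\it If $j\leq k$ and $j\notin T$ then $P_j$ has no pole
along $B$.}

Let $(\varphi_i)_{i\in T}$ be a nonzero algebraic solution of
\begin{equation}\label{lame}
\partial_m\varphi_i=\gamma_{im}\varphi_m\qquad(i,m\in T,\ i\neq m).
\end{equation}
The quotients $\chi_i=\varphi_i/\psi_i$ satisfy
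$\partial_m\chi_i=(\partial_m\log\psi_i)(\chi_m-\chi_i)$. Write
$\chi_i=x_ib^a+...$ such that not all $x_i$ vanish. Then $ax_i=r(x_i-x_m)$
for all $i\neq m$. If $a\neq0$, this gives $x_m=-x_i$ and $a=2r$. So the
minimal order of the $\varphi_i$ is $-r$ or $r$.

By Lemma \ref{rot} a) the system (\ref{lame}) is solved by each flat
component of $(f_i)$ and by $(\gamma_{ji})$. The first fact gives
$f_i=O(b^{-r})$. Because of $b_j=0$ we have
$$\gamma_{ji}^2=\partial_j\log\psi_i\cdot\partial_i\log\psi_j=O(b^{-1}).$$
So the second fact and $r>1/2$ give $\gamma_{ji}=O(b^r)$. Therefore
$\partial_1f_j=\gamma_{j1}f_1$ is bounded, and so is $f_j$.

\smallskip
{\bf 2nd step:} $T=\{1,...,k\}$.

Assume $j\leq k$, $j\notin T$. Above a Zariski open subset $B^0$ of $\{b=0\}$
the following holds: $u_1,...,u_l$ are different, $B$ is a covering of $B^0$
and meets no other polar divisor, $\sigma,u_2,...,u_k$ are coordinates at
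the points of $B$, and $P_j$ is holomorphic there. Fix $x\in B$ above $B^0$
and approach it by letting $\sigma\to0$ on a ray, with $u_2,...,u_k$ fixed.

The $u_j$-line through the image of $x$ lies in $\{b=0\}$, and in $B^0$ up to
a finite set $\Phi\subset\C$. Consider an arc from $u_j$ which avoids $\Phi$.
Above a thin neighborhood $G$ of it, $P_j$ is a holomorphic function of
$u_j\in G$ and of $\sigma$ near 0. By Lemma \ref{transport} the continuation
of $I_j$ along the arc stays bounded for $\sigma\to0$, uniformly near the
end point.

Choose a small circle around $u_1(x)$ which avoids $\Phi$. We have
$\NN_1=\NN_j$. So by Lemma \ref{arcs}, near each point of the circle $I_1$
is a linear combination of such continuations. The coefficients do not
depend on $\sigma$, as all terms are periods. Thus $(\lambda-u_1)^{1/2}I_1$
stays bounded on the circle. By the maximum principle $f_1$ stays bounded.
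This contradicts $g(f_1,e)=\psi_1\to\infty$.

\smallskip
{\bf 3rd step:} By (\ref{eta}) and the 2nd step, the trajectories of
$\Xi=\sum\partial_i/\eta_i$ near a generic point of $B$ are given by
$$\frac{du_i}{db}=\frac{1/\eta_i}{\sum_mb_m/\eta_m}
=\frac{1+O(\sigma)}{k\,b_i},\qquad i=2,...,k .$$
With $\sigma$ as variable this is a holomorphic differential equation. So
some trajectory tends to a point of $B$. On it $\tau\to\infty$, while the
eigenvalues of $U$ stay bounded. But the trajectory is a polynomial curve
in $\tau$. Hence the characteristic polynomial of $U$ is constant on it.
This contradicts $\Xi(u_1)=1/\eta_1\neq0$.
\hfill $\qed$

\bigskip
{\bf Proof of Theorem \ref{poles}:}
By Lemma \ref{hyper} there is a finite set
$\Sigma\supset\{u_{k+1},...,u_l\}$ such that $t$ can be continued along all
paths in
$$Z:=\{u\in(\C-\Sigma)^k\ |\ u_i\neq u_j\mbox{ for }i\neq j\},$$
with values in $M^0$. The function $\eta_1$ has no zeros there. Given a loop
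in $Z$ and a branch of $t$, some power of the loop fixes the branch. We
divide the winding number of $\eta_1$ along this power by the exponent.
The result is invariant under deformations of the loop and the branch.

Write $u=(u_1,u')$. Let $\nu_1$, $\nu'$ and $\nu$ be these numbers for the
loops
$$(e^{i\theta}u_1,u'),\qquad(u_1,e^{i\theta}u'),\qquad
(e^{i\theta}u_1,e^{i\theta}u'),\qquad0\leq\theta\leq2\pi,$$
whenever they lie in $Z$. If the whole torus
$\{(e^{i\theta}u_1,e^{i\theta'}u')\}$ lies in $Z$ then $\nu=\nu_1+\nu'$.

Assume that a polar divisor lies above $u_1=a$. Choose $\kappa$ with
$\Sigma\subset\{|z|<\kappa\}$ and a generic $u'$ with $|u_j|>\kappa$ for
$2\leq j\leq k$. Consider the Riemann surface of a function
$u_1\mapsto t(u_1,u')$ which has a pole above $a$. Let $\Omega$ be the
component of its part $|u_1|\leq\kappa$ which contains this pole.

The number $\nu'$ is defined on $\Omega$ outside of a finite set, so it is
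constant. Near the pole $\eta_1$ is asymptotic to $-\rho c(u_1-a)^{-\rho-1}$,
uniformly along the loop, and $c$ is constant by Lemma \ref{const}. Hence
$\nu'=0$ on $\Omega$, and $\nu_1=\nu$ on the boundary of $\Omega$.

Now move $u_1$ from a boundary point to $\infty$, inside $|u_1|\geq\kappa$ and
avoiding $u_2,...,u_k$. This does not change $\nu$. By Lemma \ref{grad} a),
$t$ is unbounded for $u_1\to\infty$. So by Lemma \ref{const}, $\eta_1$ is
asymptotic to a constant multiple of $u_1^{\rho'-1}$ with $\rho'>0$. There
$\nu'=0$ and $\nu=\nu_1=\rho'-1$.

We conclude that $1+\nu_1>0$ on each boundary circle of $\Omega$. So the
winding number of $d\tau/d\theta=iu_1\eta_1$ along each boundary circle is a
positive integer. Let $\Omega$ have genus $g_\Omega$ and $m\geq1$ boundary
circles. By the Poincar\'e--Hopf formula, the number of zeros minus the
number of poles of $d\tau$ in $\Omega$ is the sum of these winding numbers
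minus the Euler characteristic. It is at least
$$m-(2-2g_\Omega-m)\geq0 .$$
But $d\tau$ has a pole in $\Omega$, and it has no zero by Lemma
\ref{cross} a). This is a contradiction.
\hfill $\qed$

\section{Splitting off Coxeter germs}

The {\it Lyashko-Looijenga map} is given by the coefficients of the
characteristic polynomial of $E\circ$. We use Hertling's result in the
following form. It combines Corollary 14.4 b) and the Theorems 6.3, 18.3
and 19.4 in \cite{He1}.

\begin{theorem}\label{hertling} {\rm (Hertling)}
A germ $(M,p)$ of a massive Frobenius manifold with $E(p)=0$ and with finite
Lyashko-Looijenga map is a product of Coxeter germs with Coxeter number
$2/(1-d)$.
\end{theorem}

Our results are the next two theorems. They will be proved after a
proposition and a lemma.

\begin{theorem}\label{main}
Let $(M,p)$ be an irreducible germ of a Frobenius manifold with $E(p)=0$.
The following conditions are equivalent.
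\begin{list}{}{}
\item[i)] $\Re d<1$, and $T_qM$ has a direct factor $\C$ for some
$q\in M_+$.
\item[ii)] $(M,p)$ is a Coxeter germ.
\end{list}
\end{theorem}

\begin{theorem}\label{product}
Let $(M,p)$ be a germ of a Frobenius manifold with $E(p)=0$ and
$\Re w_\alpha>0$ for all $\alpha$. Then there is a decomposition into germs of
Frobenius manifolds, unique up to the order of the factors,
$$(M,p)=M_1\times...\times M_s\times N\qquad(s\geq0,\ \dim N\geq0),$$
such that the $M_i$ are Coxeter germs with Coxeter number $2/(1-d)$ and no
tangent algebra of $N$ has a direct factor $\C$.
\end{theorem}

In Theorem \ref{product} we have $\Re D>1$, because the linear function
$\tau\neq0$ has degree $D-1$. So in both cases we can use Remark \ref{real}
and the notations of chapters 1 -- 4.

\begin{proposition}\label{idem}
Let $\{u_1,...,u_k\}$ be a class.

a) For $t\in M^0$, all sections of $\NN_1$ are holomorphic at
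$u_{k+1},...,u_l$.

b) The idempotent $\varepsilon:=e_1+...+e_k$ extends holomorphically to $M_+$.
\end{proposition}

{\bf Proof:}
a) By Lemma \ref{class} a) and Lemma \ref{arcs} it suffices to consider the
continuation of $I_1$ along an arc from $u_1$ to a multiple eigenvalue $u_j$.
By Theorem \ref{poles} the trajectory of $e_1$ through $t$ can be continued
along this arc and has no pole at its end. By Lemma \ref{cross} b), $e_1$ is
holomorphic at the end point. So the trajectory and $P_1$ extend
holomorphically to a simply connected neighborhood of the closed arc. One
applies Lemma \ref{transport}.

b) We use the Laplace transformation as in \cite{BJL}\cite{Du3}. Let $t$ vary
near a point of $M^0$ where no three of $u_1,...,u_k$ are collinear. Choose a
direction $v\in\C^*$ which is not parallel to any $u_i-u_j$, $i<j\leq k$. For
$\Re(\zeta v)<0$ and $i\leq k$ put
$$\phi_i(t,\zeta):=(-\zeta/\pi)^{1/2}
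\int_{u_i}^{u_i+v\infty}e^{\zeta\lambda}I_i(t,\lambda)\,d\lambda .$$
This is welldefined by a). With the right choice of the root,
$e^{-\zeta u_i}\phi_i\to f_i$ for $\zeta\to\infty$ in closed subsectors. The
integral is half of an integral along a loop around the ray. So partial
integration and (\ref{per}) give
\begin{equation}\label{first}
\nabla_X\phi_i=\zeta\,C_X\phi_i .
\end{equation}

By a), $\phi_i$ changes with $v$ only when the ray crosses some $u_j$ with
$j\leq k$. Near $u_j$ the period $I_i$ is the sum of a holomorphic period and
a multiple of $I_j$. So $\phi_i$ changes by a multiple of $\phi_j$, and the
change of $(\phi_1,...,\phi_k)$ is unipotent. Therefore
$\phi:=\phi_1\wedge...\wedge\phi_k$ is independent of $v$ and is a univalued
holomorphic function of $\zeta\in\C^*$. With $f:=f_1\wedge...\wedge f_k$ we
have
$$\phi(t,\zeta)\otimes\phi(t,-\zeta)\to f\otimes f\qquad
\mbox{for }\zeta\to\infty$$
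in all directions. So $f\otimes f$ is the mean value of the left hand side on
the circle $|\zeta|=1$.

The system (\ref{first}) is integrable and holomorphic on all of $M_+$. Hence
$\phi$ extends to $M_+\times\C^*$, and $f\otimes f$ extends to $M_+$. Contracting
$k-1$ pairs of indices with $g$, one obtains a nonzero multiple of
$\sum f_i\otimes f_i$. Finally, $\sum g(f_i,e)f_i=\varepsilon$.
\hfill $\qed$

\begin{lemma}\label{finite}
If a class has $n$ elements then $M=M_+$, and the Lyashko-Looijenga map is
finite.
\end{lemma}

{\bf Proof:}
The $n$ fields $e_i$ are tangent to $M_+$, so $M=M_+$. The set $M^0$ is a leaf,
and $e=\sum\partial_i$, $E=\sum u_i\partial_i$. Assume that a polar divisor lies
above $u_1=u_2$. By Lemma \ref{const}, $\tau=c(u_2)(u_1-u_2)^{-\rho}+...$ with
$\rho>0$. As $e(\tau)$ is constant, $c$ is constant. Then $E(\tau)=w\tau$ gives
$w=-\rho<0$, a contradiction. By Theorem \ref{poles} there is no polar divisor
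at all. So the $t_\alpha$ are integral over $\C[u]$, hence over the symmetric
polynomials.
\hfill $\qed$

\bigskip
{\bf Proof of Theorem \ref{main}:}
ii) $\Rightarrow$ i) is clear. Suppose i). By Lemma \ref{grad} d) there is a
class, say with $k\geq1$ elements. By Proposition \ref{idem} b),
$\varepsilon(p)$ is an idempotent of $T_pM$ such that $\varepsilon(p)\circ$ has
rank $k$. The algebra $T_pM$ is local, so $k=n$. One applies Lemma
\ref{finite} and Theorem \ref{hertling}.
\hfill $\qed$

\bigskip
{\bf Proof of Theorem \ref{product}:}
Here $M=M_+$. The metric pairs the weights $w_\alpha$ and $D-w_\alpha$. So all
weights are $<D$, and holomorphic vector fields of degree $\leq-D$ vanish.
If there is no simple eigenvalue then $M=N$. Otherwise choose a class, and
let $\varepsilon$ be its holomorphic idempotent. Put
$T':=\varepsilon\circ TM$ and $T'':=(e-\varepsilon)\circ TM$.

\smallskip
{\bf Claim:} $\nabla\varepsilon=0$.

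\smallskip
{\bf Proof of the claim:}
By Lemma \ref{grad} a), $dt_\alpha$ vanishes on $T'$ if $w_\alpha<D-1$. So the
weights of $T'_p$ are $\geq D-1$. They are also $\leq1$, because $g$ is
nondegenerate on $T'_p$. Thus near $p$ the bundle $T'$ has a basis of
homogeneous sections with degrees in $[-1,1-D]$.

If $X$ is one of them then $\nabla_X\varepsilon$ has degree $\leq-D$. So
$\nabla_X\varepsilon=0$ for all $X\in T'$. The section
$\varepsilon\circ\nabla_{\partial_{t_\alpha}}\varepsilon$ of $T'$ has degree
$<-1$, so it vanishes. Hence $\nabla_X\varepsilon\in T''$ for all $X$. For
$X\in T''$ we obtain
$$\nabla_X\varepsilon=(\nabla_X\circ)(\varepsilon,\varepsilon)
=(\nabla_\varepsilon\circ)(X,\varepsilon)
=-\varepsilon\circ\nabla_\varepsilon X\in T' .$$
So this vanishes, too. \hfill ($\qed$)

\smallskip
Now $\nabla_XC_\varepsilon=(\nabla_\varepsilon\circ)(X,\cdot)
=(\lie_\varepsilon\circ)(X,\cdot)=0$. So $T'$ and $T''$ are constant, graded and
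orthogonal, and they annihilate one another. The potential is a sum of
two potentials, and $M=M'\times M''$ as a Frobenius manifold. The system
(\ref{per}) splits accordingly. Hence the chosen class is a class of $M'$
with $\dim M'$ elements. By Lemma \ref{finite} and Theorem \ref{hertling},
$M'$ is a product of Coxeter germs. One continues with $M''$ by induction.

The decomposition is unique, because the $M_i$ are the massive ones among
the irreducible factors of the F-manifold $(M,p)$.
\hfill $\qed$

\begin{remark}
In the proof of \cite{He1}(Theorem 19.3) the finiteness of the
Lyashko-Looijenga map is inferred from the positivity of the weights. We
have included Lemma \ref{finite} because for F-manifolds positivity alone is
not sufficient. The functions $t_1$, $t_1+t_2^3$, $t_1+t_2^2t_3$ are the
eigenvalues of $E\circ$ for a massive F-manifold $\C^3$ with weights
$(1,\frac13,\frac13)$. With $\delta_i=\partial_{t_i}$ its multiplication is
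$$\delta_2^2=3t_2^2\delta_2+(4t_3^2-6t_2t_3)\delta_3,\qquad
\delta_2\delta_3=2t_2t_3\delta_3,\qquad\delta_3^2=t_2^2\delta_3 .$$
All three eigenvalues vanish on the $t_3$-axis.
\end{remark}

\section{Examples}

All examples are built in the same way. Let $Q(z)$ be a nondegenerate
quadratic form. Let $\varphi(z)$ be a function whose third derivatives define,
via $Q$, an associative multiplication; no unit is required. Then
\begin{equation}\label{ext}
\tfrac12t_1^2t_n+\tfrac12t_1Q(z)+\varphi(z)
\end{equation}
is a potential with unit $\partial_{t_1}$ and metric $2dt_1dt_n+Q(dz)$. The field
$\partial_{t_n}$ is nilpotent everywhere. If $Q$ and $\varphi$ have the degrees $D$
and $D+1$ for some weights of $z$, then the weights 1 for $t_1$ and $D-1$ for
$t_n$ complete an Euler field.

\begin{examples}\label{easy}
i) Take $Q=2\sum x_iy_i$ and as $\varphi$ any homogeneous polynomial of degree
$m\geq4$ in the $x_i$. For any $D>1$ the weights $(D+1)/m$ of $x_i$ and
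$D-(D+1)/m$ of $y_i$ are positive. All tangent algebras are local, so this is
a germ $N$ as in Theorem \ref{product}. It determines $\varphi$ up to linear
equivalence. A classification of the germs $N$ of any fixed charge $d<1$
would therefore contain the classification of all forms of degree $\geq4$.

\smallskip
ii) Take $Q=z^2$ and $\varphi=z^4$. The spectrum is $(1,\frac12,0)$, and $d=1$. The
germ at 0 is irreducible and not massive. The $z$-axis lies in $M_+$, and for
$z\neq0$ the operator $\partial_z\circ$ has the simple eigenvalue $24z$. So Theorem
\ref{main} fails for $d=1$, and Theorem \ref{product} fails for nonnegative
spectrum.
\end{examples}

The last example shows that $M_+$ cannot be replaced by $M$ in Theorem
\ref{main}. The integral in it is modelled on the genus 0 potential of
two-dimensional gravity in the form given in \cite{IZ}.

\begin{proposition}\label{counter}
For each $d\in\C$ there is an irreducible germ $(M,p)$ of a 41-dimensional
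Frobenius manifold of charge $d$ with $E(p)=0$ which is not massive, but whose
generic tangent algebra has a direct factor $\C$.
\end{proposition}

{\bf Proof:}
Let $\mmm$ be the 19-dimensional maximal ideal of $\C[y_1,y_2]/(y_1^4,y_2^5)$.
Denote by $[\ ]_{ij}$ the coefficient of $y_1^iy_2^j$. For $a\in\mmm$ put
$v_1=[a]_{10}$ and $v_2=[a]_{01}$. With one more variable $x$ and suitable
constants $c_1,c_2,c'_m$ define
\begin{align*}
Y(a,x,\lambda)&:=c_1[(\lambda-a)^{2/3}]_{01}+c_2[(\lambda-a)^{17/3}]_{34}-x\\
&\ =v_2\lambda^{-1/3}-v_1^3v_2^4\lambda^{-4/3}
+\sum_{m=1}^6c'_m[a^m]_{34}\lambda^{17/3-m}-x .
\end{align*}
Substitute $\lambda^{1/3}=v_1v_2\omega$. As $[a^6]_{34}$ is divisible by $v_2^2$,
the function $v_1Y$ is the sum of $\omega^{-1}-\omega^{-4}$ and of polynomials in
$a,x,\omega^{\pm1}$ which vanish for $a=0$. So it has a simple holomorphic root
$\omega(a,x)$ with $\omega(0)=1$. Put $u:=(v_1v_2\omega)^3$ and
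$$f(a,x):=\frac12\int^uY^2d\lambda,$$
where each power $\lambda^s$ is integrated to $u^{s+1}/(s+1)$. The exponent
$s=-1$ does not occur. At $\lambda=u$ each term of $Y$ is $1/v_1$ times a
holomorphic function. Hence $f$ is holomorphic at 0 and divisible by
$v_1v_2^3$.

We use (\ref{ext}) with $z=(a,x,a^*)\in\mmm\oplus\C\oplus\mmm^*$ and
$$Q=x^2+2a^*(a),\qquad\varphi=\tfrac12a^*(a^2)+f(a,x).$$
The associativity equations with an argument in $\mmm^*$ follow from the
associativity of $\mmm$. For the others, regard $\nnn=\mmm\oplus\C\partial_x$ as
an algebra with $\partial_x\cdot\nnn=0$. Write $Y_b$ for the derivative in the
direction $b\in\nnn$, a prime for $\partial_\lambda$, and $f(\cdot,\cdot,\cdot)$ for
the third derivative of $f$. We have to show that
\begin{equation}\label{wdvv}
f(b_1b_2,b_3,b_4)+f(b_1,b_2,b_3b_4)
+f(b_1,b_2,\partial_x)f(b_3,b_4,\partial_x)
\end{equation}
is symmetric in $b_1,...,b_4\in\nnn$. Abbreviate $Y_1=Y_{b_1}$,
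$Y_{12}=Y_{b_1b_2}$, etc. The definition of $Y$ gives
$\partial_{b_1}\partial_{b_2}Y=-Y'_{12}$. With $Y(u)=0$ this implies
\begin{align*}
f(b_1,b_2,b_3)&=-\frac{Y_1Y_2Y_3}{Y'}
+\int^u(YY''_{123}-Y_1Y'_{23}-Y_2Y'_{13}-Y_3Y'_{12})\,d\lambda,\\
f(b_1,b_2,\partial_x)&=\frac{Y_1Y_2}{Y'}+Y_{12}.
\end{align*}
Here we used that $Y_{12}$ contains no integer powers of $\lambda$, so that it is
the integral of its derivative. The same holds for $Y_{12}Y_{34}$. Therefore
(\ref{wdvv}) equals the symmetric expression
$$\frac{Y_1Y_2Y_3Y_4}{Y'^2}+\int^u\bigl(2YY''_{1234}
-Y_1Y'_{234}-Y_2Y'_{134}-Y_3Y'_{124}-Y_4Y'_{123}\bigr)d\lambda .$$

The algebra at 0 is local, because $f$ vanishes to order $\geq4$. The operator
$\partial_x\circ$ has its image in $\C\partial_x+\mmm^*+\C\partial_{t_n}$ and kills
$\mmm^*+\C\partial_{t_n}$. So for $v_1v_2\neq0$ it has the simple eigenvalue
$f(\partial_x,\partial_x,\partial_x)=1/Y'\neq0$, and the algebra has a factor $\C$.

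Finally, let $D=2-d$. Give $\lambda$ the weight 1, and choose weights for
$y_1,y_2$ and the coordinates $[a]_{ij}$ such that each $[a]_{ij}y_1^iy_2^j$ has
weight 1 and $v_1,v_2$ have the weights $-D/2$ and $D/2+1/3$. Give $x$ the
weight $D/2$, and give $a^*$ the weights for which $Q$ has degree $D$. Then $Y$
has degree $D/2$ and $\varphi$ has degree $D+1$.
\hfill $\qed$

\begin{thebibliography}{FVW}

\bibitem[BJL]{BJL} W. Balser, W.B. Jurkat, D.A. Lutz: On the reduction of
connection problems for differential equations with an irregular singular
point to ones with only regular singularities, I. SIAM J. Math. Anal.
{\bf 12} (1981), 691--721.

\bibitem[BM]{BM} F. Bogomolov, M. McQuillan: Rational curves on foliated
varieties. In: Foliation theory in algebraic geometry, Springer 2016, 21--51.

\bibitem[Bo]{Bo} J.-B. Bost: Algebraic leaves of algebraic foliations over
number fields. Publ. Math. IH\'ES {\bf 93} (2001), 161--221.

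\bibitem[Di]{Di} Y.I. Dinar: Algebraic classical $W$-algebras and Frobenius
manifolds. arXiv:1911.00271.

\bibitem[Du1]{Du1} B. Dubrovin: Differential geometry of the space of orbits
of a Coxeter group. arXiv:hep-th/9303152.

\bibitem[Du2]{Du2} B. Dubrovin: Geometry of 2D topological field theories.
In: Integrable systems and quantum groups, Lecture Notes in Math. 1620,
Springer 1996, 120--348.

\bibitem[Du3]{Du3} B. Dubrovin: Painlev\'e transcendents and two-dimensional
topological field theory. arXiv:math/9803107.

\bibitem[FVW]{FVW} M. Feigin, D. Valeri, J. Wright: Flat coordinates of
algebraic Frobenius manifolds in small dimensions. arXiv:2309.01577.

\bibitem[Gi]{Gi} A.B. Givental: Singular Lagrangian manifolds and their
Lagrangian maps. J. Soviet Math. {\bf 52} (1990), 3246--3278.

\bibitem[He1]{He1} C. Hertling: Multiplication on the tangent bundle.
arXiv:math/9910116.

\bibitem[He2]{He2} C. Hertling: Frobenius manifolds and moduli spaces for
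singularities. Cambridge Tracts in Math. 151, Cambridge University Press 2002.

\bibitem[IZ]{IZ} C. Itzykson, J.-B. Zuber: Combinatorics of the modular
group II: the Kontsevich integrals. Int. J. Mod. Phys. A {\bf 7} (1992),
5661--5705.

\bibitem[LP]{LP} P. Lorenzoni, S. Perletti: Regular non-semisimple
Dubrovin-Frobenius manifolds. arXiv:2202.07383.

\bibitem[SZ]{SZ} I.A.B. Strachan, D. Zuo: Frobenius manifolds and Frobenius
algebra-valued integrable systems. arXiv:1403.0021.

\end{thebibliography}

\end{document}
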